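\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[An eigenvalue count for maps between balls]{An eigenvalue count for holomorphic maps between balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract} Let $f:{\mathbb B}^n \to {\mathbb B}^N$ be holomorphic and fix the origin.
D'Angelo and Xiao proved that a one-parameter group $e^{itL}$ of unitary symmetries
forces $f$ to be a polynomial on the sum of the positive eigenspaces of $L$.
We derive their theorem in a few lines from the fact that an $N\times N$ matrix has at most $N$ eigenvalues.
The same count shows that at most $N$ weighted degrees occur in the Taylor series of $f$.

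\medskip

\noindent
{\bf AMS Classification Numbers}: 32H35, 32H02, 32M05, 32A05.
\end{abstract}

\maketitle

\section{Introduction}

We write ${\mathbb B}^n$ for the open unit ball of ${\mathbb C}^n$, ${\rm Aut}({\mathbb B}^n)$ for its group of
holomorphic automorphisms, and ${\bf U}(n)$ for the unitary group. The symmetries of a holomorphic map
$f:{\mathbb B}^n \to {\mathbb B}^N$ form the group
$$ \Gamma_f = \{ \gamma \in {\rm Aut}({\mathbb B}^n) : f \circ \gamma = \psi \circ f
\ \text{ for some } \psi \in {\rm Aut}({\mathbb B}^N) \}. $$
Two maps are {\bf spherically equivalent} when one is obtained from the other by composing with
automorphisms of the source and the target.

D'Angelo and Xiao introduced $\Gamma_f$ for rational proper maps in [DX1]. In [DX2] they showed that
symmetry alone, without properness or boundary regularity, can make a map polynomial.
The model case is the following. Its first assertion is [DX2, Corollary 1.1].

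\begin{corollary} A holomorphic map $f:{\mathbb B}^n \to {\mathbb B}^N$ with $e^{it}{\bf I}_n \in \Gamma_f$
for all real $t$ is spherically equivalent to a polynomial. This polynomial can be chosen
to be a sum of at most $N$ homogeneous maps. \end{corollary}

Their main result, [DX2, Theorems 1.1 and 4.1], allows any one-parameter group of unitary maps.
Eigenvalues of $L$ are counted with multiplicity.

\begin{theorem}[D'Angelo--Xiao] Suppose that $f:{\mathbb B}^n \to {\mathbb B}^N$ is holomorphic, that $f(0)=0$, and that
$iL$ belongs to the Lie algebra of $\Gamma_f \cap {\bf U}(n)$. If the Hermitian matrix $L$ has $k$ positive
eigenvalues, then $f$ restricts to a polynomial on some $k$-dimensional linear subspace of ${\mathbb C}^n$.
\end{theorem}

The purpose of this note is to give a simpler proof. The only earlier proof known to us is the one in [DX2].
It first converts the symmetry into the invariance of $||f||^2$. Expanding this function in $z$ and ${\overline z}$
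and differentiating along the group gives orthogonality relations among the Taylor coefficients of $f$.
One then selects finitely many coefficients that span all the others, and uses a two-sided comparison of degrees
to show that every coefficient of high order is orthogonal to this set.

We omit all of these steps and read off coefficients in the equation $f \circ \gamma = \psi \circ f$ itself.
Each nonzero Taylor coefficient of $f$ is an eigenvector of $\psi$. If $f$ were not a polynomial on the
subspace in question, one suitable choice of $\gamma$ would give $\psi$ more than $N$ eigenvalues.

The ingredients are classical. Comparing Taylor coefficients under a rotation goes back to Cartan's work on circular
domains [C]; see also [BM]. Equation (1) below is the resonance relation familiar from Poincar\'e--Dulac normal forms.
Kaup [K] proved that origin-preserving automorphisms of bounded quasi-circular domains are polynomials, and
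[H], [R], and [DR] contain generalizations and degree bounds. Those results concern biholomorphisms,
with a group action given on both sides. Here $N$ is arbitrary, and we never need the maps $\psi$ to form a group action.
The observation that $\psi$ fixes the origin, and is therefore linear, is also made in [DX2] and [GL].
What we add is the eigenvalue count, which replaces the Hermitian argument.

Section 2 recalls the standard facts that we use. Section 3 contains the proofs and two examples.

\section{Preliminaries}

We need two facts about the ball, both from [Ru, Section 2.2].
\begin{itemize}
\item An automorphism of ${\mathbb B}^N$ that fixes $0$ is the restriction of a unitary linear map.
\item The group ${\rm Aut}({\mathbb B}^N)$ acts transitively on ${\mathbb B}^N$. (Only the corollary uses this fact.)
\end{itemize}

The Lie algebra of a closed subgroup $G$ of ${\bf U}(n)$ is the set of matrices $iL$, with $L$ Hermitian, such that
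$e^{itL} \in G$ for all real $t$. When $f(0)=0$, the group $\Gamma_f \cap {\bf U}(n)$ is closed: by the first fact,
it is the projection of the compact set of pairs $(\gamma, U) \in {\bf U}(n) \times {\bf U}(N)$ with
$f \circ \gamma = U \circ f$. The hypothesis on $L$ in Theorem 1.1 therefore says that
$e^{itL} \in \Gamma_f$ for all real $t$.

\section{Symmetries and polynomials}

Take coordinates on ${\mathbb C}^n$ with respect to an orthonormal basis of eigenvectors of $L$. Then
$L = {\rm diag}(m_1,\dots,m_n)$ with each $m_j$ real. Expand
$$ f(z) = \sum_\alpha c_\alpha z^\alpha, \qquad c_\alpha \in {\mathbb C}^N, $$
and call $m \cdot \alpha = \sum m_j \alpha_j$ the {\bf weight} of the term $c_\alpha z^\alpha$.
The next statement contains Theorem 1.1.

\begin{theorem} Suppose that $f:{\mathbb B}^n \to {\mathbb B}^N$ is holomorphic, that $f(0)=0$, and that
$e^{itL} \in \Gamma_f$ for all real $t$. Then the nonzero terms of $f$ have at most $N$ different weights.
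If $m_1,\dots,m_k$ are positive, then $f(z_1,\dots,z_k,0,\dots,0)$ is a polynomial.
\end{theorem}

\begin{proof} For each real $t$ there is an automorphism $U$ of ${\mathbb B}^N$ with $f(e^{itL}z) = U(f(z))$.
Setting $z=0$ gives $U(0)=0$, so $U$ is linear. Comparing the coefficients of $z^\alpha$ gives
$$ U c_\alpha = e^{it (m \cdot \alpha)} c_\alpha. \eqno (1) $$
Suppose that nonzero terms occurred with $N+1$ weights $w_0 < \dots < w_N$. Take $t = 1/(w_N - w_0)$.
The numbers $e^{itw_0},\dots,e^{itw_N}$ are then distinct, and by (1) they are all eigenvalues of the
$N \times N$ matrix $U$. This is impossible, so at most $N$ weights occur.

If $m_1,\dots,m_k$ are positive, a monomial $z^\alpha$ in $z_1,\dots,z_k$ of weight $w$ has $\alpha_j \le w/m_j$
for $j \le k$. Each of the finitely many weights thus contributes only finitely many terms to
$f(z_1,\dots,z_k,0,\dots,0)$.
\end{proof}

\begin{proof}[Proof of Corollary 1.1] Choose $\varphi \in {\rm Aut}({\mathbb B}^N)$ sending $f(0)$ to $0$, and put
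$g = \varphi \circ f$. If $f \circ \gamma = \psi \circ f$, then
$g \circ \gamma = (\varphi \circ \psi \circ \varphi^{-1}) \circ g$. Hence Theorem 3.1 applies to $g$
with $L = {\bf I}_n$ and $k=n$. For this $L$ the weight of a term is its degree.
\end{proof}

\begin{remark} The bound of $N$ weights is not stated in [DX2], although it can also be extracted from
the orthogonality relations there. Our proof uses no inner product on the target, and the matrix $U$ need not be
unique or depend continuously on $t$. For $L$ real and diagonal, the proof applies unchanged to any ${\mathbb C}^N$-valued
formal power series $f$ such that each $f \circ e^{itL}$ equals $U \circ f$ for some linear map $U$. \end{remark}

We end with examples showing that neither conclusion of Theorem 3.1 can be strengthened in the obvious way.

\begin{example} The map $f(z) = N^{-1/2}(z,z^2,\dots,z^N)$ from ${\mathbb B}^1$ to ${\mathbb B}^N$ satisfies
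$f(e^{it}z) = {\rm diag}(e^{it},\dots,e^{iNt}) f(z)$. It has exactly $N$ weights, so the bound is sharp. \end{example}

\begin{example} Following [DX2, Example 4.1], let $L = {\rm diag}(1,-1)$ and take a function of $z_1z_2$, say
$f(z) = e^{z_1z_2}-1$. This $f$ maps ${\mathbb B}^2$ to ${\mathbb B}^1$ and is invariant under $e^{itL}$.
All its terms have weight $0$, but there are infinitely many of them.
Thus $f$ need not be a polynomial on the whole space. \end{example}

\section{Bibliography}

[BM] S. Bochner and W. T. Martin, Several Complex Variables, Princeton University Press, Princeton, 1948.

\medskip

[C] H. Cartan, Les fonctions de deux variables complexes et le probl\`eme de la repr\'esentation analytique,
{\it J. Math. Pures Appl.} 10 (1931), 1--114.

\medskip

[DX1] J. P. D'Angelo and M. Xiao, Symmetries in CR complexity theory, {\it Adv. Math.} 313 (2017), 590--627.

\medskip

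[DX2] J. P. D'Angelo and M. Xiao, Symmetries and regularity for holomorphic maps between balls, arXiv:1711.06539.

\medskip

[DR] F. Deng and F. Rong, On biholomorphisms between bounded quasi-Reinhardt domains, arXiv:1609.04487.

\medskip

[GL] D. Grundmeier and J. Lebl, Rational maps of balls and their associated groups, arXiv:2402.03152.

\medskip

[H] P. Heinzner, On the automorphisms of special domains in ${\mathbb C}^n$, {\it Indiana Univ. Math. J.} 41 (1992), 707--712.

\medskip

[K] W. Kaup, \"Uber das Randverhalten von holomorphen Automorphismen beschr\"ankter Gebiete,
{\it Manuscripta Math.} 3 (1970), 257--270.

\medskip

[R] F. Rong, On automorphisms of quasi-circular domains fixing the origin, {\it Bull. Sci. Math.} 140 (2016), 92--98.

\medskip

[Ru] W. Rudin, Function Theory in the Unit Ball of ${\mathbb C}^n$, Springer-Verlag, New York, 1980.

\end{document}
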